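\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Ramps and cliffs]{Ramps and cliffs for evolution equations on tensor densities of weight $|\lambda|<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of large solutions of the equations
$m_t+um_x+\lambda u_xm=0$, $m=u-u_{xx}$, known as the $b$-family, in the whole range
$-1<\lambda<1$. We prove that a compactly supported hump of positive momentum, of any size
and shape but with a mild condition at its two edges, converges in $L^1$ to the triangular
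entropy solution of the inviscid Burgers equation with the same mass. For such data this
establishes the ``ramp and cliff'' behavior found numerically by Holm and Staley. It also shows
that peakons are orbitally unstable in this range. The equations are reversible in time and
are not integrable. The proof rests on a virial identity that comes from regarding $m$ as a
tensor density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The final state of a large solution of a conservative wave equation can seldom be
identified unless the equation is integrable. In this paper we identify it for a range of
non-integrable members of the family
\begin{equation}\label{eq}
m_t+um_x+\lambda u_xm=0,\qquad m=u-u_{xx},\qquad x\in\R .
\end{equation}
The parameter is often denoted by $b$. The values $\lambda=2$ and $\lambda=3$ give the
Camassa--Holm equation \cite{CH} and the Degasperis--Procesi equation \cite{DP}. Every member
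admits the peakons $ce^{-|x-ct|}$, see \cite{DHH}. Lenells, Misio\l ek and T\i\u{g}lay
\cite{LMT} placed this family and its $\mu$-version in a common framework, in which
$m\,dx^\lambda$ is a tensor density of weight $\lambda$ carried by the flow of $u$.

The numerical experiments of Holm and Staley \cite{HS} divide the family into three regimes.
For $\lambda>1$ a hump splits into peakons, and for $\lambda<-1$ it splits into stationary
waves called leftons. For $-1<\lambda<1$ it spreads into a linear \emph{ramp} that ends in a
steep \emph{cliff}, as if it were a solution of the Burgers equation
\begin{equation}\tag{B}\label{B}
u_t+(1+\lambda)uu_x=0
\end{equation}
with a shock. The third regime is surprising because \eqref{eq} is reversible, has no
viscosity, and in this range forms no shocks.

There are rigorous results in the first two regimes. Eckhardt and Teschl \cite{ET} proved the
resolution into peakons for $\lambda=2$, and Molinet \cite{Mol} proved a rigidity theorem for
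$\lambda\ge1$. Leftons were shown to be stable by Hone and Lafortune \cite{HL} and
asymptotically stable by Wu, Liu and Wang \cite{WLW}. The work closest to the third regime
concerns the spectral instability of peakons \cite{CPKL,LP}, similarity reductions \cite{BH},
and, for $\lambda=0$, the relation with \eqref{B} and the stability of fronts \cite{BF1,BF2}.
We know of no earlier proof that a solution of \eqref{eq} converges to the ramp.

Our main result, Theorem \ref{main}, gives this convergence for every $\lambda\in(-1,1)$, with
no assumption of smallness or of closeness to a special solution. Put
\begin{equation}\label{N}
M=\int m\,dx,\quad A=\sqrt{2(1+\lambda)M},\quad
N(t,x)=\frac{x}{(1+\lambda)t}\,\mathbf 1_{[0,A\sqrt t\,]}(x).
\end{equation}
Thus $N$ is the entropy solution of \eqref{B} that issues from a point mass $M$. We show that
both $m(t)-N(t)$ and $u(t)-N(t)$ tend to zero in $L^1$. The irreversibility arises because
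every fluid particle eventually falls into the cliff, where the flow compresses it forever.

In Section \ref{Cauchy} we recall the Cauchy theory and state the theorem. In Section
\ref{Virial} we put the initial density in a normal form and derive a virial identity, which
says that a certain energy grows linearly at a known rate. In Section \ref{Cliff} we prove
decay and show that a cliff forms. In Section \ref{Energy} we find sharp lower bounds for the
energy in the ramp and for the energy swallowed by the cliff. In Section \ref{Ramp} we compare
these with the fact that mass travels at least as fast as it does under \eqref{B}. The
constants match exactly, which forces the convergence. Section \ref{Peakons} treats peakons.

Several questions remain open. We do not treat momenta that change sign, have several separate
humps, or have unbounded support. We also obtain neither a rate of convergence nor the
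profile of the cliff at unit scale.

Our approach uses the density formalism of \cite{LMT}. The virial identity is a weighted local
form of the conservation of
$\int m^{-1/\lambda}\big(1+\lambda^{-2}m^{-2}m_x^2\big)dx$, which was found in \cite{DHH} and
used in \cite{HL}. The comparison along straight lines in Section \ref{weak} is the classical
argument of Hopf and Lax, see \cite{Lax}.

\section{The Cauchy problem}\label{Cauchy}

Throughout the paper
\[
-1<\lambda<1,\qquad \kappa=|\lambda|,\qquad \eps=\tfrac14(1-\kappa).
\]
Constants $c,C$ and those implied by $\lesssim$ depend only on $\lambda$ and the initial data.

\subsection{Global solutions}
If $u_0\in H^3(\R)$ and $m_0=u_0-u_0''$ is nonnegative and integrable, then \eqref{eq} has a
unique global solution $u\in C(\R,H^3)\cap C^1(\R,H^2)$. Its momentum $m$ stays nonnegative and
$M$ is conserved; see \cite{GLT} or \cite[Proposition 2.1]{Mol}. We have $u=G*m$ with
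$G=\frac12e^{-|x|}$. Hence
\begin{equation}\label{beta}
|u_x|\le u\le \frac M2,\qquad \beta:=u+u_x=\int_x^\infty e^{x-y}m(y)\,dy .
\end{equation}
The flow $\xi_t=u(t,\xi)$, $\xi(0,a)=a$, is $C^2$ in $a$ and transports the density:
\begin{equation}\label{transport}
m(t,\xi)\,\xi_a^\lambda=m_0 .
\end{equation}
The primitive $F=\int_{-\infty}^xu=u_x+\int_{-\infty}^xm$ satisfies
\begin{equation}\label{F}
F_t=-\tfrac12u^2-\tfrac12G*\big(\lambda u^2+(3-\lambda)u_x^2\big).
\end{equation}
For compactly supported momentum this gives
\begin{equation}\label{moment}
\frac{d}{dt}\int xm\,dx=\frac12\int\big((1+\lambda)u^2+(3-\lambda)u_x^2\big)dx .
\end{equation}

\subsection{Long-time asymptotics}
\begin{definition}
A continuous function $m_0$ is \emph{admissible} if, after a translation,
\begin{enumerate}
\item it is $C^1$ on an interval $[0,\ell]$, positive on $(0,\ell)$, and zero elsewhere;
\item it is nonincreasing near $\ell$;
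\item for small $a>0$ it is $C^2$ with $m_0'>0$, and $(m_0/m_0')'$ has a finite limit as
$a\to0^+$.
\end{enumerate}
\end{definition}

Conditions (2) and (3) hold whenever $m_0$ is smooth on $[0,\ell]$ and vanishes to finite order
at the endpoints. They also hold for flat edges such as $e^{-1/a}$. Nothing is assumed about the
size of $m_0$ or the number of its oscillations. We write $X(t)=\xi(t,\ell)$ for the right end of
the support of $m(t)$. It is strictly increasing, and the support lies in $[0,X(t)]$ for $t\ge0$.

\begin{theorem}[Ramp and cliff]\label{main}
Let $-1<\lambda<1$, let $m_0$ be admissible, and let $A$ and $N$ be as in \eqref{N}. Then, as
$t\to\infty$,
\begin{enumerate}
\item $\|m(t)-N(t)\|_{L^1}+\|u(t)-N(t)\|_{L^1}\to0$;
\item $X(t)/\sqrt t\to A$;
\item $\|u(t)\|_{L^\infty}\lesssim t^{-\eps}$, and $e^{X(t)}\xi_a(t,a)$ has a finite positive
limit for every $a\in(0,\ell]$.
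\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{Virial}--\ref{Ramp}.

\section{Densities with a zero and a virial identity}\label{Virial}

\subsection{A normal form}
A positive density on the circle is equivalent to a constant one \cite[Section 4.3]{LMT}. Near
the left edge of an admissible density the useful normal form is an exponential.

\begin{lemma}\label{normal}
There are numbers $\eta_1<\eta_2<\eta_+$ and an increasing $C^2$ diffeomorphism $a(\eta)$ from
$(-\infty,\eta_+]$ onto $(0,\ell]$ with the following properties. The functions $g_0=a_\eta$ and
$(\log g_0)_\eta$ are bounded, and $\zeta=m_0(a)g_0^\lambda$ equals $e^\eta$ on
$(-\infty,\eta_1]$ and is nonincreasing on $[\eta_2,\eta_+]$.
\end{lemma}

\begin{proof}
Put $h=m_0/m_0'$. Since $h'$ is bounded and $\int_0 da/h=\infty$, we have $h(0^+)=0$. The limit of
$h'$ is therefore nonnegative. It is at most $1$, for otherwise $m_0\gtrsim a^\gamma$ with some
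$\gamma<1$. So $1+\lambda h'$ lies between two positive constants near $a=0$.

With $\sigma=\log m_0$ as independent variable, consider
\[
\lambda v_\sigma+(1+\lambda h')v=1
\]
on a half-line $\sigma\le\sigma_1$. This equation has a bounded positive solution. For $\lambda>0$
integrate from $-\infty$, for $\lambda<0$ integrate backward from $v(\sigma_1)=1$, and for
$\lambda=0$ take $v=1$. The function $g_0=hv$ satisfies
\[
g_0\,m_0'/m_0+\lambda g_0'=1 ,
\]
and $g_0'$ is bounded. Extend $g_0$ to a positive $C^1$ function on $(0,\ell]$ that is constant
near $\ell$, and define $\eta$ by $d\eta=da/g_0$. Then $\eta\to-\infty$ as $a\to0$, and
$(\log\zeta)_\eta=1$ near the left edge. It remains to choose the constant of integration.
\end{proof}

From now on particles are labeled by $\eta$. We set
\[
x(t,\eta)=\xi(t,a(\eta)),\qquad g=x_\eta,\qquad z=x+\log g,\qquad p=z_\eta=g+\frac{g_\eta}{g}.
\]
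By \eqref{transport} we have $m=\zeta g^{-\lambda}$. Thus $m\,dx$ corresponds to the measure
\[
d\nu_t=\zeta g^{1-\lambda}\,d\eta
\]
of total mass $M$. Since $g_t=u_xg$ and $\beta_x=\beta-m$,
\begin{equation}\label{zt}
z_t=\beta,\qquad p_t=\beta_\eta=g(\beta-m),\qquad 0\le\beta\le\nu_t([\eta,\eta_+]).
\end{equation}
In particular $z$ increases with $t$ and $z(t,\eta_+)$ is constant. Also $p(0,\cdot)$ is bounded.

\subsection{The virial identity}
\begin{proposition}\label{virial}
Let $w(\eta)$ be Lipschitz and vanish near $-\infty$. Then
\begin{equation}\label{vir}
\frac d{dt}\int(wp^2+2w'p)\,d\eta
=\frac2{1-\lambda}\int(w\zeta'+\lambda w'\zeta)\,g^{1-\lambda}\,d\eta .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{zt},
\[
(p^2)_t=2(g^2+g_\eta)(\beta-m)=2(g\beta)_\eta-\frac{2\zeta}{1-\lambda}(g^{1-\lambda})_\eta ,
\qquad p_t=g\beta-\zeta g^{1-\lambda}.
\]
Multiply the first identity by $w$ and the second by $2w'$, add, and integrate by parts. There
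are no boundary terms because $\beta$ and $\zeta$ vanish at $\eta_+$.
\end{proof}

On $\eta\le\eta_1$ the integrand on the right of \eqref{vir} is $(w+\lambda w')\,d\nu_t$. So with
$w=1$ the energy $\int p^2$ grows essentially at the rate $2M/(1-\lambda)=A^2/(1-\kappa^2)$.

Let $\Pi_w(t)$ be the integral over $[0,t]$ of the right side of \eqref{vir}. For $w\ge0$ put
$n(w)=\int(w+w'^2/w)\,d\eta$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{vir2}
\Big(\int wp^2\,d\eta\Big)^{1/2}\le \max(\Pi_w,0)^{1/2}+Cn(w)^{1/2}.
\end{equation}
Moreover $p^2\ge g^2+2g_\eta$ and $\int g\,d\eta\le X$. Hence, for any $\bar\eta$,
\begin{equation}\label{g2}
\int_{-\infty}^{\bar\eta}wg^2\,d\eta\le\int_{-\infty}^{\bar\eta}wp^2\,d\eta+2X\sup|w'| .
\end{equation}
We shall often use the cutoff $w_r$ that equals $0$ for $\eta\le-r-1$, equals $(\eta+r+1)^2$ on
$[-r-1,-r]$, and equals $1$ for $\eta\ge-r$. It satisfies $n(w_r)\lesssim r$ for large $r$.

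\section{Formation of the cliff}\label{Cliff}

\subsection{Decay}
\begin{lemma}\label{basic}
For $t\ge0$ and large $r$ the following hold.
\begin{enumerate}
\item[(a)] $\int_{-r}^{\eta_+}(p^2+g^2)\,d\eta\lesssim r+t$ and
$\nu_t(\eta<-r)\lesssim e^{-r}(r+t)^{(1-\lambda)/2}$.
\item[(b)] $\max_{\eta\ge-r}z(t,\eta)\lesssim r+\big(r\int_0^t\nu_s([-r-1,\eta_2])\,ds\big)^{1/2}$.
\item[(c)] Suppose that $z\le X-K$ on $[-r,\eta_+]$, where $K\ge\log(2r+2\eta_+)$. Then on this
interval $x\ge X-\log2$ and $g\le2e^{-K}$, and $\nu_t(\eta\ge-r)\lesssim e^{-(1-\lambda)K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\zeta'\lesssim\zeta$ up to $\eta_2$ and $\zeta'\le0$ afterward. So
\[
\Pi_{w_r}\lesssim\int_0^t\nu_s([-r-1,\eta_2])\,ds\le Mt .
\]
Now \eqref{vir2} gives (b), since $z(t,\eta_+)$ is constant. Together with \eqref{g2} and
$X\le\ell+Mt$ it gives the first bound in (a). The second follows by applying H\"older's
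inequality to $\int e^\eta g^{1-\lambda}$ on unit intervals and summing.

For (c), note that $e^X-e^{x(t,\eta)}=\int_\eta^{\eta_+}e^z\le\frac12e^X$ and $g=e^{z-x}$.
\end{proof}

\begin{proposition}\label{decay}
For large $t$,
\begin{equation}\label{apriori}
\sqrt t\lesssim X\lesssim\sqrt{t\log t},\qquad
\int_0^t\!\!\int u^2\,dx\,ds\lesssim\sqrt{t\log t},\qquad \|u\|_{L^\infty}\lesssim t^{-\eps}.
\end{equation}
For each fixed $\bar\eta$ we have $\nu_t(\eta\ge\bar\eta)\lesssim e^{-c\sqrt t}$. The functions
$z(t,\cdot)$ converge locally uniformly to a function $z_\infty$ that is unbounded above.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(a), the labels $\eta\ge-3\log t$ carry at least half of the mass. Part (c)
then shows that
\begin{equation}\label{Xz}
X(t)\le\max_{\eta\ge-3\log t}z(t,\eta)+C\log\log t ,
\end{equation}
and (b) gives the upper bound for $X$. By \eqref{moment}, $\int_0^t\!\int u^2\lesssim X(t)$.

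If an interval of length $l$ carries mass $\mu$, then the integral of $u$ over its
$1$-neighborhood is at least $c\mu$. Hence
\begin{equation}\label{conc}
\int u^2\,dx\gtrsim\frac{\mu^2}{l+2}.
\end{equation}
Applied to $[0,X]$, this gives $X\gtrsim t/(X+2)$, which is the lower bound for $X$.

Next take $r=r(t)=(\frac{1-\lambda}2-\eps)\log t$. For $s\le t$ let $l$ be the length of
$x(s,[-r-1,\eta_2])$. On this interval $\zeta\gtrsim e^{-r}$. H\"older's inequality, with all
integrals taken over the interval, gives
\begin{align*}
l^{1+\lambda}&\le\int g^{-\lambda}dx\,\Big(\int g\,dx\Big)^{\lambda}\lesssim e^rt^\lambda
&&(\lambda\ge0),\\
l^{1-\lambda}&\le\int\zeta g^{1-\lambda}d\eta\,\Big(\int\zeta^{1/\lambda}d\eta\Big)^{-\lambda}
\lesssim e^r&&(\lambda<0).
\end{align*}
In both cases $l\lesssim t^{(1-\eps)/2}$. By \eqref{conc} and the Cauchy--Schwarz inequality,
\[
\int_0^t\nu_s([-r-1,\eta_2])\,ds\lesssim
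\Big(t\cdot t^{(1-\eps)/2}\sqrt{t\log t}\Big)^{1/2}\lesssim t^{1-\eps/5}.
\]
Part (b) now shows that $z=o(\sqrt t)$ on $[-r,\eta_+]$, and (c) yields
\[
\nu_t(\eta\ge-r(t))\lesssim e^{-c\sqrt t}.
\]
By \eqref{zt}, $z$ converges locally uniformly. The limit is unbounded by \eqref{Xz}.

Finally, let $I$ be an interval of unit length. The labels outside $[-3\log t,-r]$ carry mass
$O(1/t)$. By H\"older's inequality the remaining labels put on $I$ a mass at most
\[
\Big(\int_{-\infty}^{-r}e^{\eta/\lambda}d\eta\Big)^\lambda\lesssim e^{-r}\quad(\lambda>0),
\qquad
e^{-r}\Big(\int g^2d\eta\Big)^{\kappa}\lesssim e^{-r}t^\kappa\quad(\lambda\le0).
\]
Both bounds are $O(t^{-\eps})$, and so is $u=G*m$.
\end{proof}

For fixed $\eta$ the proof shows that $g\to0$ and $X-x\to0$. Since
$e^X\xi_a=e^{X-x}e^z/g_0$, this proves part (3) of Theorem \ref{main}.

\subsection{The label of the cliff}
Define
\[
Z(\eta)=\max_{[\eta,\eta_+]}z_\infty,\qquad Y(t)=X(t)-\sqrt{X(t)} .
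\]
The function $Z$ is continuous and nonincreasing, and it tends to $\infty$ as $\eta\to-\infty$.
Fix $t_0$ so large that $Y$ is strictly increasing for $t\ge t_0$ and $Y(t_0)>Z(\eta_1)$. For
$t\ge t_0$ let $\eta_*(t)$ be the largest solution of $Z(\eta)=Y(t)$. Then $\eta_*<\eta_1$, and
$\eta_*$ decreases to $-\infty$.

\begin{lemma}\label{dead}
The function $z_\infty$ is $C^1$. For large $t$ we have $x(t,\eta_*)\ge X-\log2$ and
\begin{gather}
\nu_t(\eta\ge\eta_*(t))+\int_t^\infty\nu_s(\eta\ge\eta_*(t))\,ds
+\sup_{\eta\ge\eta_*(t)}|p(t,\eta)-z_\infty'(\eta)|\lesssim t^{-2},\label{dead1}\\
\eta_*(t)\ge-\tfrac{1-\lambda}2\log t-C.\label{dead2}
\end{gather}
\end{lemma}

\begin{proof}
For $s\ge t$ and $\eta\ge\eta_*(t)$ we have $z(s,\eta)\le Y(t)=X(s)-K$, where
\[
K=\sqrt{X(t)}+X(s)-X(t).
\]
Taking $s=t$ and using \eqref{Xz}, we see that $\eta_*>-3\log t$. So Lemma \ref{basic}(c)
applies. With \eqref{zt} it bounds $\nu_s(\eta\ge\eta_*(t))$ and $|p_t(s,\eta)|$ by $Ce^{-cK}$. By
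\eqref{apriori},
\[
\int_t^\infty e^{-cK}ds\lesssim t^2e^{-ct^{1/4}} .
\]
Thus $p$ converges locally uniformly and \eqref{dead1} holds. In particular
$\nu_t(\eta<\eta_*)\ge M/2$, so Lemma \ref{basic}(a) gives \eqref{dead2}.
\end{proof}

It follows that $Z$ is locally Lipschitz and that $|Z'|\le|z_\infty'|$ almost everywhere.

\section{Energy of the ramp and of the cliff}\label{Energy}

\subsection{Splitting the energy}
Let $\Lambda(t)$ be the interval occupied at time $t$ by the labels $[-3\log t,\eta_*(t)]$. It
carries all but $O(1/t)$ of the mass. Put
\[
k=\kappa\quad\text{if }\lambda\ne0,\qquad k=t^{-\eps/32}\quad\text{if }\lambda=0 .
\]
We measure the energy of the ramp by
\[
E(t)=\frac1k\iint_{x'<x,\ x,x'\in\Lambda(t)}\Big(\frac{m(x')}{m(x)}\Big)^{1/k}dx'\,dx .
\]
We measure the energy of the cliff by
\[
L(t)=\int W_t\,Z'^2\,d\eta,\qquad
W_t(\eta)=\begin{cases}
1,&\eta\ge\eta_*(t),\\
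0,&\eta<\eta_*(t),\ \lambda\ge0,\\
e^{(\eta-\eta_*(t))/\kappa},&\eta<\eta_*(t),\ \lambda<0 .
\end{cases}
\]

\begin{proposition}\label{budget}
For large $t$,
\[
E(t)+L(t)\le\frac{A^2t}{1-\kappa^2}+C\sqrt{t\log t}.
\]
\end{proposition}

\begin{proof}
Put $r=3\log t$. We first substitute $m=e^\eta g^{-\lambda}$ and $dx=g\,d\eta$ in $E$. The result
is the integral of $k^{-1}e^{(\eta'-\eta)/k}$, over $-r<\eta'<\eta<\eta_*$, against
\[
g(\eta)^2\quad(\lambda>0),\qquad g(\eta)g(\eta')\quad(\lambda=0),\qquad
g(\eta')^2\quad(\lambda<0).
\]
In all three cases
\begin{equation}\label{Eg}
E\le\int_{-r}^{\eta_*}(1-W_t)\,g^2\,d\eta .
\end{equation}
By Proposition \ref{decay} and Lemma \ref{basic}(a), the integrals
$\int_0^\infty\nu_s(\eta\ge\eta_1)\,ds$ and $\int_0^t\nu_s(\eta<-r)\,ds$ are bounded.

Let $\lambda\ge0$. Then $\Pi_{w_r}(t)\le2Mt/(1-\lambda)+C$, and \eqref{vir2} gives
\[
\int w_rp^2\,d\eta\le\frac{2Mt}{1-\lambda}+C\sqrt{t\log t}.
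\]
The part of this integral over $\eta<\eta_*$ is at least $E-CX$, by \eqref{g2} and \eqref{Eg}.
The rest is at least $L-C$, by \eqref{dead1}.

Let $\lambda<0$. We keep $t$ fixed and use two weights. The first is $w=(1-W_t)w_r$, for which
$w+\lambda w'\le\mathbf 1_{\eta<\eta_*}$. Integrate \eqref{vir} over $[0,t]$. Since
$\|w'\|_{L^2}\lesssim1$, Lemma \ref{basic}(a) gives $|\int w'p|\lesssim\sqrt t$. With \eqref{g2}
and \eqref{Eg} we get
\[
E\le\frac2{1-\lambda}\int_0^t\nu_s(\eta<\eta_*(t))\,ds+C\sqrt{t\log t}.
\]
The second weight is $w=W_tw_R$ with $R>r$. It satisfies $w+\lambda w'\le0$ for $\eta<\eta_*$, and
$n(w)\lesssim\log t$ uniformly in $R$. By \eqref{dead1}, for every $T\ge t$,
\[
\Pi_w(T)\le\frac2{1-\lambda}\int_0^t\nu_s(\eta\ge\eta_*(t))\,ds+C .
\]
Apply \eqref{vir2} at time $T$, and let $T\to\infty$ and then $R\to\infty$. This gives
\[
L\le\frac2{1-\lambda}\int_0^t\nu_s(\eta\ge\eta_*(t))\,ds+C\sqrt{t\log t}.
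\]
Adding the two estimates completes the proof.
\end{proof}

\subsection{A lower bound for the ramp}
Let $M_\Lambda$ be the mass of $\Lambda(t)$. For $x\in\Lambda(t)$ define $\theta\in[0,1]$ by
requiring that $M_\Lambda\theta^2$ be the mass of $\Lambda(t)$ to the left of $x$. Put
\[
v(\theta)=\frac{dx}{d\theta}=\frac{2M_\Lambda\theta}{m},\qquad I=\int_{\Lambda(t)}\theta^{1/k}dx .
\]
For a linear ramp $v$ is constant. With $j=1/k>1$, let
\[
R(y,y')=y^{1+j}y'^{\,1-j}-(1+j)y+(j-1)y'+1\qquad(y,y'>0).
\]
The first term is the square of a nonnegative convex function, so $R$ is convex. By the weighted
inequality of arithmetic and geometric means, $R\ge0$, with equality only at $(1,1)$.

\begin{lemma}\label{static}
For every $\gamma>0$,
\begin{equation}\label{static1}
E=\frac{\gamma I}k-\frac{\gamma^2}{2(1+k)}
+\gamma^2j\iint_{\theta'<\theta}\Big(\frac{\theta'}\theta\Big)^j
R\Big(\frac{v(\theta)}\gamma,\frac{v(\theta')}\gamma\Big)\,d\theta'\,d\theta .
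\end{equation}
In particular $E\ge\frac{1+k}2(I/k)^2$.
\end{lemma}

\begin{proof}
We have $E=j\iint(\theta'/\theta)^jv(\theta)^{1+j}v(\theta')^{1-j}$. The identity follows from
\begin{gather*}
(1+j)\iint\Big(\frac{\theta'}\theta\Big)^jv(\theta)=\int_0^1\theta v\,d\theta,\qquad
(j-1)\iint\Big(\frac{\theta'}\theta\Big)^jv(\theta')=\int_0^1(\theta-\theta^j)v\,d\theta,\\
j\iint\Big(\frac{\theta'}\theta\Big)^j=\frac1{2(1+k)} .
\end{gather*}
For the inequality take $\gamma=(1+k)I/k$.
\end{proof}

\subsection{A lower bound for the cliff}
Let $\eta_0=\eta_*(t_0)$, with $t_0$ enlarged so that the preceding estimates hold for $t\ge t_0$.
For $\eta\le\eta_0$ define $\tau(\eta)$ and $\omega(\eta)$ by
\[
Y(\tau(\eta))=Z(\eta),\qquad \frac{\omega(\eta)}{\tau(\eta)}=\int_{t_0}^\infty W_t(\eta)\frac{dt}{t^2}.
\]
We have $\eta>\eta_*(t)$ for $t>\tau(\eta)$ and $\eta<\eta_*(t)$ for $t<\tau(\eta)$. In particular
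$\omega=1$ when $\lambda\ge0$. Put
\[
B=\frac A{1-\kappa},\qquad S(T)=\int_{\eta_*(T)}^{\eta_0}\frac{d\eta}\omega,\qquad
D(T)=\int_{\eta_*(T)}^{\eta_0}\Big(\frac{\omega|Z'|}{\sqrt\tau}-B\Big)^2\frac{d\eta}\omega .
\]

\begin{lemma}\label{loss}
For $T\ge t_0$,
\[
\int_{t_0}^TL(t)\frac{dt}{t^2}\ge2B\int_{t_0}^T\frac{dY}{\sqrt t}
-\frac{A^2}{2(1-\kappa)}\log T+D(T)-C .
\]
\end{lemma}

\begin{proof}
If $\eta_*(T)\le\eta\le\eta_0$, then $\int_{t_0}^TW_t\,t^{-2}dt=\omega/\tau-1/T$. So the left side
is at least
\[
\int_{\eta_*(T)}^{\eta_0}\frac{\omega Z'^2}\tau\,d\eta-\frac{L(T)}T
=2B\int_{t_0}^T\frac{dY}{\sqrt t}-B^2S(T)+D(T)-\frac{L(T)}T .
\]
The last term is bounded by Proposition \ref{budget}. It remains to show that
\[
S(T)\le\tfrac{1-\kappa}2\log T+C .
\]
For $\lambda\ge0$ this is \eqref{dead2}. For $\lambda<0$ put $y(t)=e^{-\eta_*(t)/\kappa}$ and
\[
V(\eta)=e^{-\eta/\kappa}\,\frac\omega\tau
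=\int_{t_0}^\infty\min\big(e^{-\eta/\kappa},y(t)\big)\frac{dt}{t^2}.
\]
Differentiation gives $V'=-V/(\kappa\omega)$. Hence
\begin{equation}\label{SV}
V(\eta_0)\,e^{S(T)/\kappa}=V(\eta_*(T))=\frac{y(T)}T+\int_{t_0}^Ty(t)\frac{dt}{t^2}.
\end{equation}
By \eqref{dead2}, $y(t)\lesssim t^{(1+\kappa)/(2\kappa)}$. So the right side of \eqref{SV} is
$O(T^{(1-\kappa)/(2\kappa)})$, as required.
\end{proof}

\section{Convergence to the ramp}\label{Ramp}

In this section $\sigma=\log t$. We write $\mathrm{err}$ for any function that is absolutely
integrable with respect to $d\sigma$ near $\sigma=\infty$.

\subsection{Transport of mass}
Put $\delta=t^{-\eps/4}$ and $q=1/(2k)>1/2$. Define
\begin{gather*}
\vartheta=\Big(\frac{F+\delta}{M+\delta}\Big)^q,\qquad
J=\int_{-t^{1/4}}^\infty(1-\vartheta)\,dx,\\
Q=\frac J{\sqrt t},\qquad P=\frac1{k\sqrt t}\int_0^X\vartheta\,dx .
\end{gather*}
Here $\vartheta$ is a regularization of $\theta^{1/k}$, and $J$ is a weighted mean position of the
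mass.

\begin{lemma}\label{HJ}
The function $P$ is bounded, and
\begin{align}
P&=\frac I{k\sqrt t}+\mathrm{err},\qquad \frac X{\sqrt t}=Q+\kappa P+\mathrm{err},\label{PQ}\\
d&:=2Q_\sigma+Q+P-\frac{2A}{1+\kappa}\ge\mathrm{err}.\label{d}
\end{align}
The errors in \eqref{PQ} also tend to zero.
\end{lemma}

\begin{proof}
By \eqref{apriori}, $F$ differs from $\int_{-\infty}^xm$ by $O(t^{-\eps})$. Therefore
$|\vartheta-\theta^{1/k}|\lesssim q\sqrt\delta$ on $\Lambda(t)$, and
$\vartheta\lesssim q\sqrt\delta$ to the left of $\Lambda(t)$. The part of $[0,X]$ to the right of
$\Lambda(t)$ has length at most $\log2$. Since $q^2\sqrt\delta\lesssim t^{-\eps/16}$, the first
relation in \eqref{PQ} follows. Proposition \ref{budget} and Lemma \ref{static} then show that $P$
is bounded. For $x>X$ we have $M-F=u(t,X)e^{X-x}$, so
\[
J+\int_0^X\vartheta\,dx=X+O(t^{1/4}).
\]
This is the second relation, because $k-\kappa=\mathrm{err}$.

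Let $\psi=\partial\vartheta/\partial F=q\vartheta/(F+\delta)$. Then $\psi\le q/\delta$ and
\[
|G*\psi-\psi|\le\|\psi_x\|_{L^\infty}\lesssim q^2\delta^{-2}t^{-\eps}\lesssim t^{-\eps/4}.
\]
The time dependence of $\delta$, of $q$ and of the lower limit can only increase $J$. Hence
\[
J'\ge-\int_{-t^{1/4}}^\infty\psi F_t\,dx .
\]
For $x<0$ we have $u=u(t,0)e^x$, and so $|F_t|\lesssim e^x\int u^2$. We may therefore extend the
integral to the whole line with a negligible error. Using \eqref{F} and moving the convolution
onto $\psi$, we obtain
\[
J'\ge\frac{1+\lambda}2\int_0^X\psi u^2\,dx-Ct^{-\eps/4}\int u^2\,dx .
\]
Now use $u^2\ge2u\hat u-\hat u^2$ with $\hat u=A\vartheta^k/((1+\lambda)\sqrt t)$. We have
\[
\psi u\,dx=d\vartheta,\qquad \tfrac{1+\lambda}2\psi\hat u^2\le\frac{q\vartheta}t,\qquad
\vartheta(t,0)+1-\vartheta(t,X)\lesssim q\sqrt\delta .
\]
Consequently
\[
2Q_\sigma+Q=2\sqrt t\,J'\ge\frac{2A}{1+k}-P-Cq\sqrt\delta-Ct^{1/2-\eps/4}\int u^2\,dx .
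\]
The last two terms are integrable with respect to $d\sigma$, by \eqref{apriori}.
\end{proof}

\subsection{Position of the cliff}
\begin{proposition}\label{front}
We have $X(t)/\sqrt t\to A$ and $D(\infty)<\infty$. If $\lambda\ne0$, then also
$P\to A/(1+\kappa)$.
\end{proposition}

\begin{proof}
Since $k\ge\kappa$, Proposition \ref{budget}, Lemma \ref{static} and \eqref{PQ} give
\begin{align}
\frac Lt&\le\frac{A^2}{1-\kappa^2}-\frac{1+\kappa}2P^2+\mathrm{err}\notag\\
&=\frac{A^2}{1-\kappa^2}+\frac{A^2}{2(1+\kappa)}-AP
-\frac{1+\kappa}2\Big(P-\frac A{1+\kappa}\Big)^2+\mathrm{err}.\label{upper}
\end{align}
On the other hand $(X-Y)/\sqrt t=\mathrm{err}$ and $P$ is bounded. An integration by parts and
\eqref{PQ} therefore yield
\begin{align*}
2\int_{t_0}^T\frac{dY}{\sqrt t}
&=\int(2Q_\sigma+Q+\kappa P)\,d\sigma+O(1)\\
&=\int\Big(\frac{2A}{1+\kappa}+d-(1-\kappa)P\Big)d\sigma+O(1),
\end{align*}
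where $\sigma$ runs from $\log t_0$ to $\log T$. By Lemma \ref{loss},
\begin{equation}\label{lower}
\int\frac Lt\,d\sigma\ge
\int\Big(\frac{2A^2}{1-\kappa^2}-\frac{A^2}{2(1-\kappa)}-AP+Bd\Big)d\sigma+D(T)-C .
\end{equation}
The constant terms in \eqref{upper} and \eqref{lower} are equal, and so are the terms $-AP$. Hence
\[
\int\Big(Bd+\frac{1+\kappa}2\Big(P-\frac A{1+\kappa}\Big)^2\Big)d\sigma+D(T)\le C
\]
uniformly in $T$. In view of \eqref{d}, we conclude that $D(\infty)<\infty$, that
$d\in L^1(d\sigma)$, and that $P-A/(1+\kappa)\in L^2(d\sigma)$.

The definition of $d$ now shows that
\[
2Q_\sigma+Q-\frac A{1+\kappa}\in L^1(d\sigma)+L^2(d\sigma).
\]
Solving this differential equation gives $Q\to A/(1+\kappa)$. By \eqref{PQ}, $X/\sqrt t$ tends to
$A$ in $L^2$ on unit intervals of $\sigma$. As $X$ is monotone, it converges pointwise. The last
assertion follows from \eqref{PQ}.
\end{proof}

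This proves part (2) of Theorem \ref{main}.

\subsection{Weak convergence}\label{weak}
\begin{proposition}\label{Fconv}
For $0<y<A$ we have $F(t,y\sqrt t)\to My^2/A^2$.
\end{proposition}

\begin{proof}
Fix a large $t$. Let $F^h$ be the mollification of $F$ in $x$ by a nonnegative kernel supported in
$[-h,h]$, where $h=t^{1/3}$. By \eqref{F}, Jensen's inequality and the identity
$G*u^2-u^2=\partial_x^2G*u^2$,
\[
F^h_t+\frac{1+\lambda}2(F^h_x)^2\le Ch^{-3}\int u^2\,dx .
\]
Integrate along a straight line and use \eqref{apriori}. For $0\le t_1<t_2\lesssim t$ we get
\begin{equation}\label{HL}
F^h(t_2,x_2)\le F^h(t_1,x_1)+\frac{(x_2-x_1)^2}{2(1+\lambda)(t_2-t_1)}+o(1).
\end{equation}

Take $(t_1,x_1)=(0,-2h)$ and $(t_2,x_2)=(t,y\sqrt t+h)$. Since $F$ increases in $x$, this gives
\[
F(t,y\sqrt t)\le My^2/A^2+o(1).
\]
Next put $\alpha=A^2/y^2>1$, and take $(t_1,x_1)=(t,y\sqrt t-h)$ and
$(t_2,x_2)=(\alpha t,X(\alpha t)+2h)$. The left side of \eqref{HL} is then $M-o(1)$. By
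Proposition \ref{front}, $x_2=(\alpha y+o(1))\sqrt t$, so the quotient in \eqref{HL} tends to
$M-My^2/A^2$. This is the reverse inequality.
\end{proof}

\subsection{Strong convergence}
It remains to prove part (1) of Theorem \ref{main}. Since $\|G*N-N\|_{L^1}\to0$, it suffices to
treat $m$.

\smallskip\noindent\emph{The case $\lambda=0$.}
Here $m=e^\eta$ on the labels $\eta\le\eta_*$, so $m$ is nondecreasing on $(-\infty,X-\log2]$. The
rescaled densities $\sqrt t\,m(t,y\sqrt t)$ are thus monotone on compact subsets of $(0,A)$, and
their primitives converge by Proposition \ref{Fconv}. Hence they converge pointwise on $(0,A)$ to
$\sqrt t\,N(t,y\sqrt t)$. The total masses agree, so the convergence holds in $L^1$.

\smallskip\noindent\emph{The case $\lambda\ne0$.}
We first claim that, for each $\alpha>1$,
\begin{equation}\label{incr}
\eta_*(\alpha t)-\eta_*(t)\to-\tfrac{1-\lambda}2\log\alpha .
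\end{equation}
Put $\Delta S=S(\alpha t)-S(t)$. By the Cauchy--Schwarz inequality,
\[
\Big|\int_t^{\alpha t}\frac{dY}{\sqrt s}-B\,\Delta S\Big|^2
\le\big(D(\alpha t)-D(t)\big)\,\Delta S=o(\Delta S).
\]
The integral tends to $\frac A2\log\alpha$. Hence $\Delta S\to\frac{1-\kappa}2\log\alpha$, which is
\eqref{incr} if $\lambda>0$.

If $\lambda<0$, it says that $U(t)=V(\eta_*(t))$ is regularly varying with index
$\rho=(1-\kappa)/(2\kappa)$. Solving \eqref{SV} for $y$ and applying Karamata's theorem, we find
\[
y(t)=tU(t)-\int_{t_0}^tU\,ds\sim\frac\rho{1+\rho}\,tU(t).
\]
So $y$ is regularly varying with index $(1+\kappa)/(2\kappa)$, and \eqref{incr} holds again.

We have $Z(\eta_*(t))=Y(t)\sim A\sqrt t$. Since $Z$ is monotone, \eqref{incr} implies that
\[
t^{-1/2}Z(\eta_*(t)+h)\to Ae^{-h/(1-\lambda)}\qquad(h\in\R).
\]
The weighted Dirichlet integral is lower semicontinuous, so
\[
\liminf_{t\to\infty}\frac{L(t)}t\ge\frac{A^2}{(1-\lambda)^2}
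\Big(\int_0^\infty e^{-\frac{2h}{1-\lambda}}dh
+\mathbf 1_{\lambda<0}\int_{-\infty}^0e^{\frac h\kappa-\frac{2h}{1-\lambda}}dh\Big)
=\frac{A^2}{2(1-\kappa)} .
\]
Proposition \ref{budget} now gives
\[
\limsup_{t\to\infty}\frac{E(t)}t\le\frac{A^2}{2(1+\kappa)} .
\]

Use \eqref{static1} with $\gamma=A\sqrt t$. By \eqref{PQ} and Proposition \ref{front}, the sum of
the first two terms on its right side, divided by $t$, tends to $A^2/(2(1+\kappa))$. Hence the
double integral in \eqref{static1} tends to zero. The function $R$ is convex and vanishes only at
$(1,1)$, so it is bounded away from zero outside any neighborhood of that point. It follows that
\[
\frac{v(\theta)}{A\sqrt t}\to1\quad\text{in measure on }(0,1).
\]
By Proposition \ref{Fconv}, the point $x\in\Lambda(t)$ with a given $\theta\in(0,1)$ satisfies
$x/\sqrt t\to A\theta$. Therefore
\[
\frac Nm=\frac{x\,v}{2(1+\lambda)M_\Lambda\theta\,t}\to1\quad\text{in measure on }(0,1).
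\]
Finally $m$ and $N$ have the same mass, so by dominated convergence
\[
\tfrac12\|m-N\|_{L^1}=\int(m-N)_+\,dx
=M_\Lambda\int_0^1\Big(1-\frac Nm\Big)_+2\theta\,d\theta+O(1/t)\to0 .
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Peakons}\label{Peakons}

A peakon does not decay, so Theorem \ref{main} cannot hold for all nonnegative measures $m_0$.
However, it holds arbitrarily close to each of them.

\begin{corollary}
Let $-1<\lambda<1$, and let $m_*$ be a finite nonnegative measure. Every neighborhood of $G*m_*$ in
$H^1(\R)$ contains smooth data with nonnegative momentum whose solution satisfies Theorem
\ref{main} and tends to zero in $H^1(\R)$. In particular, the peakon $ce^{-|x-ct|}$, $c>0$, is
orbitally unstable in $H^1(\R)$, even under perturbations that keep the momentum nonnegative.
\end{corollary}

\begin{proof}
By truncation and mollification, $G*m_*$ is a limit in $H^1$ of functions $G*m_1$ with
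$0\le m_1\in C_c^\infty(\R)$. Choose an open interval $(a_1,a_2)$ containing the support of $m_1$.
On this interval add to $m_1$ a small positive multiple of
\[
\exp\Big(-\frac1{(x-a_1)(a_2-x)}\Big).
\]
The sum is admissible, and the corresponding solution satisfies
\[
\|u(t)\|_{H^1}^2=\int um\,dx\le M\|u(t)\|_{L^\infty}\to0 .\qedhere
\]
\end{proof}

\end{document}
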